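\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\mim}{\mathsf{mim}}
\newcommand{\rw}{\mathsf{rw}}
\newcommand{\Qrw}{\mathsf{rw}_\bQ}
\newcommand{\tc}{\mathsf{tc}}
\newcommand{\w}{\mathsf{w}}
\newcommand{\reduce}{\mathsf{reduce}}
\newcommand{\comp}[1]{\overline{#1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\emptyset}{\varnothing}

\title{A Simpler and Faster Algorithm for Node Multiway Cut and Subset Feedback Vertex Set on Graphs of Bounded Mim-width}
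\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bergougnoux, Papadopoulos and Telle proved that the weighted problems \textsc{Subset Feedback Vertex Set} and \textsc{Node Multiway Cut} can be solved in time $2^{O(rw^3)}\cdot n^4$, $2^{O(q^2\log q)}\cdot n^4$ and $n^{O(k^2)}$. Here $rw$ is the rank-width of the graph, $q$ is its $\bQ$-rank-width, and $k$ is the mim-width of a given decomposition. We give a short proof of this theorem that uses no vertex contractions, no vertex covers and no bounds on the neighbor equivalence. It rests on one elementary lemma on induced matchings, applied on both sides of a cut. The same proof improves the three running times to $2^{O(rw^2)}\cdot n^4$, $2^{O(q^2)}\cdot n^4$ and $n^{O(k)}$.
\end{abstract}

\section{Introduction}

An instance of \textsc{Subset Feedback Vertex Set} (SFVS) consists of a vertex-weighted graph $G$ and a set $S\subseteq V(G)$. The task is to delete vertices of minimum total weight so that no remaining cycle passes through $S$. The problem goes back to Even et al.~\cite{EvenNZ00}, and its case $S=V(G)$ is \textsc{Feedback Vertex Set} (FVS). In \textsc{Node Multiway Cut} (NMC) we are given a set of terminals instead, and no two terminals may remain connected. Adding one vertex turns NMC into a special case of SFVS~\cite{FominHKPV14}.

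We study both problems on graphs that can be recursively split along simple cuts. Rank-width~\cite{OumS06} and $\bQ$-rank-width~\cite{OumSV14} measure a cut by the rank of its adjacency matrix, and mim-width~\cite{Vatshelle12} measures it by its largest induced matching. The last parameter is the most general of the three. It is bounded, for example, on interval graphs and permutation graphs~\cite{BelmonteV13}.

Let us recall the state of the art. FVS is solvable in time $2^{O(rw^2)}\cdot n^{O(1)}$ on graphs of rank-width $rw$~\cite{GanianH10}, and in time $n^{O(k)}$ given a decomposition of mim-width $k$~\cite{JaffkeKT20,BergougnouxK21}. For SFVS and NMC, algorithms with running time $2^{O(w\log w)}\cdot n^{O(1)}$ are known when $w$ is the tree-width or the width of a given clique-width expression~\cite{BergougnouxBBK20,JacobBDP21}. The closest work to ours is by Bergougnoux, Papadopoulos and Telle~\cite{BPT22}, who solve both problems in time $2^{O(rw^3)}\cdot n^4$, $2^{O(q^2\log q)}\cdot n^4$ and $n^{O(k^2)}$, where $q$ is the $\bQ$-rank-width. We know of no other proof of their theorem. In particular, the logical meta-theorem of Bergougnoux, Dreier and Jaffke~\cite{BergougnouxDJ23}, which unifies most algorithms for mim-width, explicitly leaves out these two problems.

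\paragraph{Our results.}
We give a short proof of the main theorem of~\cite{BPT22}, in the following stronger form.

\begin{theorem}\label{thm:intro}
On an $n$-vertex graph of rank-width $rw$ and $\bQ$-rank-width $q$, the weighted problems SFVS and NMC can be solved in time $2^{O(rw^2)}\cdot n^4$, and hence in time $2^{O(q^2)}\cdot n^4$. If the graph comes with a branch-decomposition of mim-width $k$, they can be solved in time $n^{O(k)}$.
\end{theorem}

The only outside result in the proof, apart from textbook graph searches, is Oum's approximation algorithm for rank-width. It serves only to find a decomposition.

All the polynomial-time algorithms on special graph classes derived in~\cite{BPT22} follow from Theorem~\ref{thm:intro} in the same way. For rank-width and mim-width, the bounds now match those for FVS up to the constants in the exponents. The dependence on rank-width is optimal for SFVS under the Exponential Time Hypothesis, which excludes time $2^{o(rw^2)}\cdot n^{O(1)}$ already for FVS~\cite{BergougnouxKN23}.

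\paragraph{Our approach.}
We keep the outer frame of~\cite{BPT22} and~\cite{BergougnouxK21}. We look for a heaviest induced subgraph with no cycle through $S$, called an $S$-forest, and for each cut $(A,\comp A)$ of the decomposition we store a small family of subsets of $A$ that represents all of them. The whole difficulty is to decide when one partial solution can stand in for another.

In~\cite{BPT22}, an $S$-forest is contracted to a forest and a vertex cover of the contracted cut is found. This cover is described by a five-part index made of classes of the neighbor equivalence of~\cite{BuiXuanTV13}. Partial solutions and their complements are then matched to an index by six conditions each, and cycles are transferred between contracted graphs path by path.

We work in $G$ itself. Suppose that $X\subseteq A$ and $Y\subseteq\comp A$ together induce an $S$-forest, and that the cut has no induced matching with more than $k$ edges. We find a set $Q$ of at most $4k$ vertices of $Y$ such that every other vertex of $Y$ is attached to $X$ as harmlessly as a pendant vertex. Once $Q$ is guessed, it is enough to remember which vertices of $\comp A$ are harmless in this sense, and which of these and of $Q$ are connected through $X$, with and without the help of $S$. This information is in turn determined by $8k$ vertices of $X$. Both small sets come from Lemma~\ref{lem:sample}, whose point is that it handles a partition with \emph{any} number of blocks at a total cost of $4k$ vertices. Describing each of $O(k)$ blocks separately is what causes the exponent $k^2$ in~\cite{BPT22}.

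Several ingredients have precedents. The idea of guessing $O(k)$ objects beyond the cut, and recording how a partial solution connects them, is from~\cite{BPT22}. For a partition into singletons, Lemma~\ref{lem:sample} is, up to the constant, the bound of Belmonte and Vatshelle~\cite{BelmonteV13} on representatives of the $2$-neighbor equivalence. Its random choice is the usual one for finding a large directed cut. Layering a cut by distance from a root is borrowed from the treatment of forests by Bergougnoux and Kant\'e~\cite{BergougnouxK21}. Updating connectivity partitions one edge at a time is standard for tree-width.

\section{Preliminaries}

Weights are rational numbers, added and compared at unit cost. In running times, every width is understood to be at least $2$.

\paragraph{Graphs.}
Let $G$ be a simple graph with $n\geq 2$ vertices, a set $S\subseteq V(G)$ and a weight function $\w$. We write $N(v)$ for the neighborhood of $v$ in $G$, and $\comp A$ for $V(G)\setminus A$. For disjoint vertex sets $X$ and $Y$, two spanning subgraphs of $G[X\cup Y]$ will be used. The graph $G[X,Y]$ keeps only the edges between $X$ and $Y$. The graph $G[X\mid Y]$ keeps all edges except those inside $Y$.

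An \emph{$S$-cycle} is a cycle that meets $S$, and an \emph{$S$-forest} is a subgraph of $G$ with no $S$-cycle. Taking complements, SFVS is the problem of finding a set $X$ of maximum weight such that $G[X]$ is an $S$-forest.

\paragraph{Rooted layouts and width measures.}
A \emph{rooted layout} of $G$ is a rooted tree whose leaves are the vertices of $G$ and whose internal nodes have two children each. A branch-decomposition becomes a rooted layout by subdividing an edge. For a node $x$, let $V_x$ be the set of leaves below $x$.

For $A\subseteq V(G)$, let $\mim(A)$ be the largest number of edges in an induced matching of $G[A,\comp A]$. Let $\rw(A)$ and $\Qrw(A)$ be the ranks, over $GF(2)$ and over $\bQ$, of the adjacency matrix with rows $A$ and columns $\comp A$. The \emph{mim-width}, \emph{rank-width} and \emph{$\bQ$-rank-width} of a layout are the maxima of these three functions over the sets $V_x$. The corresponding width of $G$ is the minimum over its layouts.

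\begin{theorem}[Oum~\cite{Oum08}]\label{thm:oum}
Given a graph of rank-width $rw$, a rooted layout of rank-width at most $3rw+1$ can be computed in time $2^{O(rw)}\cdot n^4$.
\end{theorem}

\paragraph{Twins.}
Two vertices on the same side of a cut $(A,\comp A)$ are \emph{twins} if they have the same neighbors on the other side, and both or neither belong to $S$. Let $\tc(A)$ be the total number of twin classes on the two sides. Clearly $\tc(A)\leq n$.

\begin{lemma}\label{lem:compare}
Every $A\subseteq V(G)$ satisfies $\mim(A)\leq\rw(A)\leq\Qrw(A)$ and $\tc(A)\leq 2^{\rw(A)+2}$.
\end{lemma}
\begin{proof}
An induced matching gives an identity submatrix, and a determinant that is odd is nonzero. This proves the first two inequalities. The matrix has at most $2^{\rw(A)}$ distinct rows and at most $2^{\rw(A)}$ distinct columns, each of which accounts for at most two twin classes.
\end{proof}

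\paragraph{Two connectivity relations.}
A subgraph $F$ of $G$ defines two equivalence relations on its vertices. We write $u\sim_F v$ if $F$ has a path from $u$ to $v$. We write $u\approx_F v$ if $u=v$ or $F$ has a path from $u$ to $v$ with no vertex in $S$. Thus each vertex of $S$ is alone in its $\approx_F$-class. We call $\sim_F$ and $\approx_F$ \emph{the relations of $F$}.

Adding an edge $uv$ to $F$ merges the $\sim_F$-classes of $u$ and $v$, merges their $\approx_F$-classes if $u,v\notin S$, and has no other effect on the relations. The relations also tell us whether the new edge creates an $S$-cycle.

\begin{fact}\label{fact:edge}
Let $F$ be an $S$-forest and let $uv\in E(G)\setminus E(F)$ have both ends in $F$. Then $F+uv$ is an $S$-forest if and only if $u\not\sim_F v$ or $u\approx_F v$.
\end{fact}
\begin{proof}
If $u\not\sim_F v$, no cycle is created. If $u\sim_F v$ and $u\not\approx_F v$, then $uv$ closes a path that meets $S$. Finally, let $P$ be a path of $F-S$ from $u$ to $v$, and suppose that $F+uv$ has a cycle $C$ through some $s\in S$. Then $C$ uses $uv$, and $s\notin\{u,v\}$. Replacing $uv$ by $P$ in the path $C-s$ gives a walk in $F-s$ between two distinct neighbors of $s$ in $F$. So $F$ has a cycle through $s$, a contradiction.
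\end{proof}

\section{A Meta-Algorithm for Subset Feedback Vertex Set}

Until Theorem~\ref{thm:main}, we fix a set $A\subseteq V(G)$ and integers $k\geq 1$ and $t\geq 2$ with $\mim(A)\leq k$ and $\tc(A)\leq t$. We begin with the only lemma whose proof involves induced matchings.

Let $U$ be a subset of one side of the cut $(A,\comp A)$, and let $\cP$ be a partition of $U$. For $R\subseteq U$ and a vertex $v$ on the other side, let $b(v,R)$ be the number of blocks of $\cP$ that meet $N(v)\cap R$. We call $R$ a \emph{sample} of $\cP$ if
\[
\min(2,b(v,R))=\min(2,b(v,U))\qquad\text{for every $v$ on the other side.}
\]
In particular, if the neighbors of $v$ in $U$ meet at most two blocks, then its neighbors in a sample meet exactly the same blocks.

\begin{lemma}\label{lem:sample}
Every partition $\cP$ of a subset $U$ of $A$ or of $\comp A$ has a sample of size at most $4k$.
\end{lemma}
\begin{proof}
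Since $U$ is a sample, there is an inclusion-wise minimal sample $R$. For each $r\in R$, some vertex $v_r$ shows that $R\setminus\{r\}$ is not a sample. Then $b(v_r,R\setminus\{r\})$ is at most $1$ and is smaller than $b(v_r,R)$. So $v_r$ is adjacent to $r$, and its other neighbors in $R$, if there are any, lie in a single block $P_r$ that does not contain $r$.

Select each block independently with probability $1/2$. Call $r\in R$ \emph{lucky} if its own block is selected and $P_r$, if it exists, is not. This has probability at least $1/4$, so some selection makes at least $|R|/4$ vertices lucky. If $r$ is lucky, then it is the only lucky neighbor of $v_r$. Hence the edges $rv_r$ with $r$ lucky form an induced matching of $G[A,\comp A]$, and $|R|/4\leq k$.
\end{proof}

Next we define what the algorithm remembers about a partial solution $X$, given a guess $Q$ on the other side of the cut.

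\begin{definition}[$Q$-type]\label{def:type}
Let $X\subseteq A$ and $Q\subseteq\comp A$ be such that $F=G[X\mid Q]$ is an $S$-forest. A vertex $y\in\comp A\setminus Q$ is \emph{passive} for $(X,Q)$ if
\begin{itemize}
\item $y$ has at most one neighbor in $X$, or
\item $y\notin S$ and all neighbors of $y$ in $X$ lie in one class of $\approx_F$.
\end{itemize}
Let $D$ consist of $Q$ and all passive vertices. The \emph{$Q$-type} of $X$ is the set $D$ together with the restrictions to $D$ of the two relations of $G[X\mid D]$. If $G[X\mid Q]$ is not an $S$-forest, then $X$ has no $Q$-type.
\end{definition}

The following fact says that passive vertices behave like pendant or isolated vertices.

\begin{fact}\label{fact:passive}
In the setting of Definition~\ref{def:type}, let $Q\subseteq Y\subseteq D$. Obtain $F^*$ from $F$ by adding each $y\in Y\setminus Q$ with one arbitrarily chosen edge to $X$, or with no edge if $y$ has no neighbor in $X$. Then $G[X\mid Y]$ is an $S$-forest with the same relations as $F^*$. Moreover, on $Y$ these relations agree with those in the $Q$-type of $X$.
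\end{fact}
\begin{proof}
The added vertices have degree at most one, so $F^*$ is an $S$-forest. Let $yx$ be an edge of $G[X\mid Y]$ missing from $F^*$, with $y\in Y\setminus Q$, and let $yx'$ be the edge chosen for $y$. Since $y$ is passive and $x\neq x'$, we have $y\notin S$ and $F-S$ has a path from $x'$ to $x$. Hence $y\approx_{F^*}x$. Adding the missing edges one by one therefore changes neither relation and, by Fact~\ref{fact:edge}, creates no $S$-cycle.

For the last statement, apply the same argument with $D$ in place of $Y$, keeping the edges already chosen. The additional vertices are pendant or isolated, so they do not affect the relations on $Y$.
\end{proof}

Our first use of Lemma~\ref{lem:sample} shows that every solution admits a small correct guess.

\begin{lemma}\label{lem:guess}
Let $X\subseteq A$ and $Y\subseteq\comp A$ be such that $G[X\cup Y]$ is an $S$-forest. There is a set $Q\subseteq Y$ of size at most $4k$ such that every vertex of $Y\setminus Q$ is passive for $(X,Q)$.
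\end{lemma}
\begin{proof}
In each component of the bipartite graph $G[X,Y]$ that meets $X$, choose a root in $X$. The \emph{depth} of a vertex is its distance in $G[X,Y]$ from the root of its component, or $\infty$ if there is no such root. Let $Q$ be a sample, of size at most $4k$, of the partition of $Y$ by depth. The graph $F=G[X\mid Q]$ is an $S$-forest, being a subgraph of $G[X\cup Y]$.

Let $x\in X$ have depth $d>0$. Its neighbors in $Y$ have depth $d-1$ or $d+1$, and at least one has depth $d-1$. As $Q$ is a sample, $x$ has a neighbor of depth $d-1$ in $Q$. That neighbor is adjacent to a vertex of $X$ of depth $d-2$. By induction on the depth, every vertex of $X$ is connected to its root in $F$.

Now suppose that $y\in Y\setminus Q$ has two distinct neighbors $u,v\in X$. They have the same root, so $F$ has a path from $u$ to $v$. With $y$, this path forms a cycle of $G[X\cup Y]$, which must avoid $S$. Thus $y\notin S$ and $u\approx_F v$. As this holds for any two neighbors of $y$ in $X$, the vertex $y$ is passive.
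\end{proof}

For this guess, partial solutions of the same type are interchangeable.

\begin{lemma}\label{lem:exchange}
Let $X$, $Y$ and $Q$ be as in Lemma~\ref{lem:guess}. If $W\subseteq A$ has the same $Q$-type as $X$, then $G[W\cup Y]$ is an $S$-forest.
\end{lemma}
\begin{proof}
The set $D$ of the common type satisfies $Q\subseteq Y\subseteq D$. By Fact~\ref{fact:passive}, $G[X\mid Y]$ and $G[W\mid Y]$ are $S$-forests whose relations agree on $Y$. Add the edges of $G[Y]$ to both graphs, one at a time. Each edge has the same effect on the relations restricted to $Y$, so they continue to agree. The first graph remains an $S$-forest throughout, since it is a subgraph of $G[X\cup Y]$. By Fact~\ref{fact:edge}, so does the second, and it ends as $G[W\cup Y]$.
\end{proof}

Our second use of Lemma~\ref{lem:sample} shows that there are few types.

\begin{lemma}\label{lem:count}
For each $Q\subseteq\comp A$ of size at most $4k$, the subsets of $A$ have $(kt)^{O(k)}$ distinct $Q$-types.
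\end{lemma}
\begin{proof}
Suppose that $X\subseteq A$ has a $Q$-type, and let $F=G[X\mid Q]$. Partition $X$ once into singletons and once according to $\approx_F$. By Lemma~\ref{lem:sample}, there is a set $R=\{r_1,\dots,r_m\}\subseteq X$ with $m\leq 8k$ that contains a sample of each partition. Record the sequence of twin classes of $r_1,\dots,r_m$, and the two relations of $F$ on $Q\cup R$, with each $r_i$ renamed $i$. There are at most $(t+1)^{8k}\cdot(12k)^{24k}$ possible records. We show that the record determines the $Q$-type.

The record tells us which $r_i$ belong to $S$, and which $r_i$ are adjacent to any given $y\in\comp A\setminus Q$. By the first sample, $y$ has no neighbor, or exactly one neighbor, in $X$ if and only if the same holds in $R$. By the second, its neighbors in $X$ lie in one class of $\approx_F$ if and only if its neighbors in $R$ do. So the record determines the passive vertices, and hence $D$.

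Now apply Fact~\ref{fact:passive} with $Y=D$, attaching each passive vertex that has a neighbor in $X$ to its first neighbor in $R$. The graph $F^*$ is then $F$ plus isolated vertices and pendant vertices at known positions of $R$. Its relations on $D$ can therefore be read from the record.
\end{proof}

We can now shrink families of partial solutions. We use the notion of representativity from~\cite{BPT22}, in a one-sided form.

\begin{definition}[Representativity]
Let $\cA,\cB\subseteq 2^A$. The family $\cB$ \emph{represents} $\cA$ if, for all $X\in\cA$ and $Y\subseteq\comp A$ such that $G[X\cup Y]$ is an $S$-forest, there is $W\in\cB$ such that $\w(W)\geq\w(X)$ and $G[W\cup Y]$ is an $S$-forest.
\end{definition}

\begin{lemma}\label{lem:reduce}
Given a nonempty family $\cA\subseteq 2^A$, one can compute in time $|\cA|\cdot(kt)^{O(k)}\cdot n^2$ a subfamily $\reduce(\cA)$ of size $(kt)^{O(k)}$ that represents $\cA$.
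\end{lemma}
\begin{proof}
Call two subsets of $\comp A$ \emph{similar} if they contain equally many vertices of each twin class. Among the subsets of size at most $4k$, list one from each similarity class. The list has at most $(t+1)^{4k}$ members. For each listed $Q$ and each $Q$-type that occurs in $\cA$, put a heaviest member of $\cA$ of that type into $\reduce(\cA)$. The size bound follows from Lemma~\ref{lem:count}.

If $Q$ and $Q'$ are similar, then some permutation of $\comp A$ preserves every twin class and maps $Q$ to $Q'$. Extended by the identity on $A$, it is an automorphism of $G[A\mid\comp A]$ that preserves $S$. Types are defined in terms of this graph and $S$ alone. So the same subsets of $A$ have a $Q$-type and a $Q'$-type, and two of them have equal $Q$-types if and only if they have equal $Q'$-types. Consequently, $\reduce(\cA)$ contains a heaviest member of $\cA$ of each occurring $Q$-type for \emph{every} $Q$ of size at most $4k$. By Lemmas~\ref{lem:guess} and~\ref{lem:exchange}, it represents $\cA$.

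The twin classes can be found in time $O(tn^2)$. A graph is an $S$-forest exactly when all its edges incident with $S$ are bridges. Hence, for each pair $(X,Q)$, graph searches decide whether $X$ has a $Q$-type, and compute it, in time $O(n^2)$. We store a type by listing, for each vertex of $D$, the least element of each of its two classes. Comparing it with all the types already found then takes time $(kt)^{O(k)}\cdot n$.
\end{proof}

It remains to run the usual dynamic programming over a layout.

\begin{theorem}\label{thm:main}
Suppose we are given a rooted layout of $G$ and integers $k\geq 1$ and $t\geq 2$ such that $\mim(V_x)\leq k$ and $\tc(V_x)\leq t$ for every node $x$. Then SFVS can be solved in time $(kt)^{O(k)}\cdot n^3$.
\end{theorem}
\begin{proof}
We compute, bottom-up, a family $\cA_x$ that represents $2^{V_x}$ for every node $x$. At a leaf, let $\cA_x=2^{V_x}$. At a node $x$ with children $a$ and $b$, apply Lemma~\ref{lem:reduce} with $A=V_x$ and let
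\[
\cA_x=\reduce\bigl(\{W_a\cup W_b : W_a\in\cA_a,\ W_b\in\cA_b\}\bigr).
\]
To see that $\cA_x$ represents $2^{V_x}$, let $X\subseteq V_x$ and $Y\subseteq\comp{V_x}$ be such that $G[X\cup Y]$ is an $S$-forest. In the set $X\cup Y$, first replace $X\cap V_a$ by some $W_a\in\cA_a$, then $X\cap V_b$ by some $W_b\in\cA_b$, and finally $W_a\cup W_b$ by some $W\in\cA_x$. By induction and Lemma~\ref{lem:reduce}, each replacement can be chosen so that the set still induces an $S$-forest and its weight does not decrease.

At the root, taking $Y=\emptyset$ shows that a heaviest stored set inducing an $S$-forest is optimal. All stored families have size $(kt)^{O(k)}$, so each of the $2n-1$ nodes is handled in time $(kt)^{O(k)}\cdot n^2$.
\end{proof}

\subsection{Algorithmic consequences}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
We first treat SFVS, and then reduce NMC to it.

\medskip\noindent\textbf{Rank-width and $\bQ$-rank-width.}
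Use Theorem~\ref{thm:oum} to compute a rooted layout of rank-width $r\leq 3rw+1$. By Lemma~\ref{lem:compare}, Theorem~\ref{thm:main} applies with $k=r+1$ and $t=2^{r+2}$. The total time is $2^{O(rw)}\cdot n^4+2^{O(r^2)}\cdot n^3$, which is $2^{O(rw^2)}\cdot n^4$. Lemma~\ref{lem:compare} also gives $rw\leq q$, so the same algorithm runs in time $2^{O(q^2)}\cdot n^4$.

\medskip\noindent\textbf{Mim-width.}
The mim-width $k\leq n$ of the given layout can be found by brute force in time $n^{O(k)}$. Theorem~\ref{thm:main} with $t=n$ then solves SFVS in time $n^{O(k)}$.

\medskip\noindent\textbf{Node Multiway Cut.}
We use the reduction of~\cite{FominHKPV14}. Let $K$ be the set of terminals. Obtain $G'$ from $G$ by adding a vertex $s$ with neighborhood $K$, and put $S=\{s\}$. For $X\subseteq V(G)$, the graph $G'[X\cup\{s\}]$ is an $S$-forest exactly when no component of $G[X]$ contains two terminals.

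Let $U=\{s\}$ if terminals may be deleted, and $U=K\cup\{s\}$ if they may not. Give each vertex of $U$ the weight $1+\sum_{v\in V(G)\setminus U}|\w(v)|$. Then every set that contains $U$ is heavier than every set that does not. So a heaviest induced $S$-forest of $G'$ contains $U$ if and only if the NMC instance is feasible, and in that case its complement is an optimal multiway cut.

A rooted layout of $G$ extends to $G'$ by adding a new root whose children are the old root and $s$. Each old cut gains one vertex, and the new cuts have width at most one. Thus the rank-width and the mim-width grow by at most one, and the three bounds for SFVS carry over to NMC.
\end{proof}

\section{Conclusion}

For SFVS and NMC, a cut with no induced matching of more than $k$ edges can be handled through $O(k)$ vertices on each side, however many components a partial solution has. Lemma~\ref{lem:sample} makes no reference to cycles, and it may be useful for other problems whose solutions induce partitions with many blocks. A natural candidate is \textsc{Subset Odd Cycle Transversal}, whose complexity parameterized by mim-width was asked about in~\cite{BPT22}.

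A gap with FVS remains for $\bQ$-rank-width, where FVS is solvable in time $2^{O(q\log q)}\cdot n^{O(1)}$~\cite{BergougnouxK21}. We do not know whether SFVS or NMC admits this running time.

\begin{thebibliography}{99}

\bibitem{BelmonteV13}
R.~Belmonte and M.~Vatshelle.
Graph classes with structured neighborhoods and algorithmic applications.
\emph{Theoret. Comput. Sci.}, 511:54--65, 2013.

\bibitem{BergougnouxBBK20}
B.~Bergougnoux, \'E.~Bonnet, N.~Brettell, and O.~Kwon.
Close relatives of feedback vertex set without single-exponential algorithms parameterized by treewidth.
In \emph{IPEC 2020}, pages 3:1--3:17, 2020.

\bibitem{BergougnouxDJ23}
B.~Bergougnoux, J.~Dreier, and L.~Jaffke.
A logic-based algorithmic meta-theorem for mim-width.
In \emph{SODA 2023}, pages 3282--3304, 2023.

\bibitem{BergougnouxK21}
B.~Bergougnoux and M.~M. Kant\'e.
More applications of the $d$-neighbor equivalence: acyclicity and connectivity constraints.
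\emph{SIAM J. Discrete Math.}, 35(3):1881--1926, 2021.

\bibitem{BergougnouxKN23}
B.~Bergougnoux, T.~Korhonen, and J.~Nederlof.
Tight lower bounds for problems parameterized by rank-width.
In \emph{STACS 2023}. arXiv:2210.02117.

\bibitem{BPT22}
B.~Bergougnoux, C.~Papadopoulos, and J.~A. Telle.
Node multiway cut and subset feedback vertex set on graphs of bounded mim-width.
\emph{Algorithmica}, 84(5):1385--1417, 2022. arXiv:1910.00887.

\bibitem{BuiXuanTV13}
B.-M. Bui-Xuan, J.~A. Telle, and M.~Vatshelle.
Fast dynamic programming for locally checkable vertex subset and vertex partitioning problems.
\emph{Theoret. Comput. Sci.}, 511:66--76, 2013.

\bibitem{EvenNZ00}
G.~Even, J.~Naor, and L.~Zosin.
An 8-approximation algorithm for the subset feedback vertex set problem.
\emph{SIAM J. Comput.}, 30(4):1231--1252, 2000.

\bibitem{FominHKPV14}
F.~V. Fomin, P.~Heggernes, D.~Kratsch, C.~Papadopoulos, and Y.~Villanger.
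Enumerating minimal subset feedback vertex sets.
\emph{Algorithmica}, 69(1):216--231, 2014.

\bibitem{GanianH10}
R.~Ganian and P.~Hlin\v{e}n\'y.
On parse trees and Myhill--Nerode-type tools for handling graphs of bounded rank-width.
\emph{Discrete Appl. Math.}, 158(7):851--867, 2010.

\bibitem{JacobBDP21}
H.~Jacob, T.~Bellitto, O.~Defrain, and M.~Pilipczuk.
Close relatives (of feedback vertex set), revisited.
In \emph{IPEC 2021}. arXiv:2106.16015.

\bibitem{JaffkeKT20}
L.~Jaffke, O.~Kwon, and J.~A. Telle.
Mim-width II. The feedback vertex set problem.
\emph{Algorithmica}, 82(1):118--145, 2020.

\bibitem{Oum08}
S.~Oum.
Approximating rank-width and clique-width quickly.
\emph{ACM Trans. Algorithms}, 5(1):Art.~10, 2008.

\bibitem{OumSV14}
S.~Oum, S.~H. S{\ae}ther, and M.~Vatshelle.
Faster algorithms for vertex partitioning problems parameterized by clique-width.
\emph{Theoret. Comput. Sci.}, 535:16--24, 2014.

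\bibitem{OumS06}
S.~Oum and P.~Seymour.
Approximating clique-width and branch-width.
\emph{J. Combin. Theory Ser. B}, 96(4):514--528, 2006.

\bibitem{Vatshelle12}
M.~Vatshelle.
\emph{New width parameters of graphs}.
PhD thesis, University of Bergen, 2012.

\end{thebibliography}

\end{document}
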